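\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\numberwithin{equation}{section}

\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\KVec}{\mathsf{Vec}_K}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\id}{\mathit{id}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\nt}{{\bigcirc}}
\newcommand{\monoto}{\rightarrowtail}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A Short Proof of the General Recursion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
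\maketitle

\begin{abstract}
  The General Recursion Theorem states that well-founded coalgebras
  are parametrically recursive. We give a short, self-contained proof
  in the full generality obtained by Ad\'amek, Milius and Moss: the
  functor preserves monomorphisms, and the base category is complete,
  well-powered and has smooth monomorphisms. The recursion equation
  defines a monotone operator on the poset of all partial morphisms,
  and well-foundedness forces its least fixed point to be total. A
  total least fixed point is the only fixed point, so existence and
  uniqueness follow in one step.
\end{abstract}

\section{Introduction}

Why does a recursive definition determine exactly one function? Take a
well-founded relation $R$ on a set $A$, a map $e\colon \pow X\to X$,
and the equation
\begin{equation}\label{eq:classical}
  h(a) = e(\{h(b) : b \mathrel{R} a\})
\end{equation}
for an unknown $h\colon A\to X$. The right-hand side turns every
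\emph{partial} function $h$ into a new one, defined at those $a$ whose
predecessors all lie in the domain of $h$. This operation is monotone,
so it has a least fixed point. By well-founded induction, that fixed
point is total, and hence it solves~\eqref{eq:classical}. Any solution
is a fixed point and therefore extends the least one. But a total
function has no proper extension. The goal of this paper is to show
that the same argument proves the General Recursion Theorem for
coalgebras.

Osius~\cite{osius} expressed recursion in terms of coalgebras for the
power-object functor. Taylor~\cite{taylor99} defined well-founded
coalgebras for general endofunctors and proved them recursive, assuming
that inverse images are preserved. Jeannin, Kozen and Silva~\cite{jks}
treated polynomial functors on many-sorted sets. Preservation of
monomorphisms was shown to suffice by Ad\'amek, Milius, Moss and
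Sousa~\cite{amms} in a locally finitely presentable setting, and by
Ad\'amek, Milius and Moss~\cite[Thm.~7.2]{amm20} for complete and
well-powered categories with smooth monomorphisms (see
also~\cite[Thm.~8.5.3]{amm25}). The last result is the one proved
here. Its proof in~\cite{amm20} passes through the initial-algebra
chain and uses several transfinite inductions.

The closest earlier work is Taylor's later proof~\cite{taylor21}, which
also covers functors that merely preserve monomorphisms. It works with
\emph{attempts}, that is, partial morphisms defined on a subcoalgebra
and satisfying the recursion equation there. The use of partial
morphisms, their successor operation, and the appeal to an
order-theoretic fixed point theorem (in his case Pataraia's) are all due
to Taylor. Reading a recursion equation as a least fixed point among
partial functions goes back to Kleene's first recursion
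theorem~\cite{kleene}. For relations, Doornbos and
Backhouse~\cite{db96} derive unique solvability of such equations from
an induction principle; their setting requires the functor to act on
relations.

Our contribution is the observation that the notion of an attempt can
be dropped. The successor operation makes sense, and is monotone, on
\emph{all} partial morphisms. Consequently there is no coalgebra
structure or recursion equation to be carried through successors and
limits, and uniqueness needs no argument of its own. After the
definitions in Sections~\ref{S:prelim} and~\ref{S:wfd}, the proof
consists of two checks: partial morphisms form a chain-complete poset
(Lemma~\ref{L:par}), and the operator is monotone
(Theorem~\ref{T:grt}). The only other ingredient is Zermelo's fixed
point theorem for posets, whose short proof is included. No result on
coalgebras is used. Remark~\ref{R:compare} compares the proof with
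earlier ones, and Corollary~\ref{C:set} extends it to arbitrary set
functors.

\section{Preliminaries}\label{S:prelim}

Only basic category theory is needed. We work in ZFC, and categories
have small hom-sets. Composition is written $g\cdot f$, and $\monoto$
denotes a monomorphism.

\subsubsection*{Algebras and Coalgebras.}
For an endofunctor $F$ on a category $\A$, an \emph{algebra} is a
morphism $FX\to X$, and a \emph{coalgebra} $(A,\alpha)$ is a morphism
$\alpha\colon A\to FA$.

\subsubsection*{Subobjects.}
In a well-powered category, the subobjects of an object $A$ form a
poset $\Sub(A)$. We fix one representative $s\colon S\monoto A$ of each
subobject, taking $\id_A$ for the largest one. Whenever a pullback or a
colimit yields a monomorphism into $A$, we choose it so that this
monomorphism is the fixed representative.

\subsubsection*{Chains.}
A \emph{chain} in a category or a poset is a diagram indexed by an
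ordinal $\lambda$; the empty chain ($\lambda=0$) is allowed. A poset is
\emph{chain-complete} if each of its chains has a join.

\begin{defn}[\cite{amm20}]\label{D:smooth}
  A category has \emph{smooth monomorphisms} if every chain of
  monomorphisms has a colimit with monic injections, and every cocone
  of monomorphisms over such a chain induces a monomorphism out of the
  colimit.
\end{defn}

The following fact and its proof are classical; for the attribution
see~\cite{amm21}.

\begin{lemma}[Zermelo]\label{L:fix}
  A monotone map $\Phi$ on a chain-complete poset $P$ has a least fixed
  point.
\end{lemma}
\begin{proof}
  For ordinals $i$ define $p_i=\bigvee_{j<i}\Phi(p_j)$. This join
  exists: the earlier $p_j$ are joins of increasing sets, so they form
  a chain, and hence so do the $\Phi(p_j)$. In particular,
  $p_{i+1}=\Phi(p_i)$. As $P$ is a set, the increasing sequence $(p_i)$
  cannot increase strictly at every step, so some $p_i=p_{i+1}$ is a
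  fixed point. For any fixed point $q$ we have $p_i\le q$ by induction
  on $i$, because $p_j\le q$ implies $\Phi(p_j)\le q$. \qed
\end{proof}

\section{Recursive and Well-Founded Coalgebras}\label{S:wfd}

\begin{assumption}\label{A:main}
  From now on, $\A$ is a complete and well-powered category with smooth
  monomorphisms. Except in Corollary~\ref{C:set}, the functor
  $F\colon\A\to\A$ preserves monomorphisms.
\end{assumption}

\begin{defn}[\cite{cuv06}]\label{D:rec}
  Let $(A,\alpha)$ be a coalgebra. A \emph{solution} of a morphism
  $e\colon FX\times A\to X$ is a morphism $h\colon A\to X$ with
  \begin{equation}\label{eq:sol}
    h = e\cdot\pair{Fh\cdot\alpha,\id_A}.
  \end{equation}
  The coalgebra is \emph{parametrically recursive} if every such $e$
  has exactly one solution.
\end{defn}

A parametrically recursive coalgebra is in particular \emph{recursive}:
for every algebra $e\colon FX\to X$ there is a unique $h$ with
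$h=e\cdot Fh\cdot\alpha$. To see this, precompose $e$ with the
projection $FX\times A\to FX$.

Well-foundedness is Taylor's notion~\cite{taylor99}. As
in~\cite{amm20}, we state it by means of Jacobs' next time
operator~\cite{jacobs}.

\begin{defn}\label{D:wf}
  Let $(A,\alpha)$ be a coalgebra. Its \emph{next time operator} sends
  $s\colon S\monoto A$ in $\Sub(A)$ to the subobject $\nt s$ given by
  the pullback
  \begin{equation}\label{eq:next}
    \begin{tikzcd}
      \nt S \arrow[r,"\alpha(s)"] \arrow[d,tail,"\nt s"']
      & FS \arrow[d,tail,"Fs"] \\
      A \arrow[r,"\alpha"] & FA
    \end{tikzcd}
  \end{equation}
  The coalgebra is \emph{well-founded} if $\nt s=s$ implies $s=\id_A$.
\end{defn}

Note that $\nt\id_A=\id_A$ and $\alpha(\id_A)=\alpha$.

\section{The General Recursion Theorem}\label{S:grt}

We begin with the poset in which the solution will be found. Its
definition involves neither the functor nor the coalgebra structure.

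\begin{defn}\label{D:par}
  A \emph{partial morphism} from $A$ to $X$ is a pair $(s,h)$, where
  $s\colon S\monoto A$ lies in $\Sub(A)$ and $h\colon S\to X$ is any
  morphism. These pairs form a set $\Par(A,X)$. We write
  $(s,h)\le(t,k)$ if there is a morphism $u\colon S\to T$, called a
  \emph{witness}, with
  \[
    s=t\cdot u \qquad\text{and}\qquad h=k\cdot u .
  \]
\end{defn}

Since $s$ and $t$ are monic, a witness is unique and monic. If $s=t$, it
must be the identity. Thus
\begin{equation}\label{eq:flat}
  (s,h)\le(s,k) \quad\text{implies}\quad h=k,
\end{equation}
and in particular the preorder $\le$ is a partial order.

\begin{lemma}\label{L:par}
  The poset $\Par(A,X)$ is chain-complete.
\end{lemma}
\begin{proof}
  Let $(s_i,h_i)_{i<\lambda}$ be a chain. Its witnesses form a chain of
  monomorphisms $S_i\monoto S_j$, over which $(s_i)$ and $(h_i)$ are
  cocones. By smoothness, there is a colimit $c_i\colon S_i\to S$, and
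  of the induced morphisms $s\colon S\to A$ and $h\colon S\to X$ the
  first is monic. So $(s,h)$ is an upper bound, with witnesses $c_i$.

  Let $(t,k)$ be any upper bound. Its witnesses $S_i\to T$ form a
  cocone, by uniqueness of witnesses, and so they induce
  $u\colon S\to T$. The equations $s=t\cdot u$ and $h=k\cdot u$ hold
  after precomposition with each $c_i$. Hence they hold, and
  $(s,h)\le(t,k)$. \qed
\end{proof}

\begin{theorem}[General Recursion Theorem]\label{T:grt}
  Suppose that $\A$ is complete, well-powered and has smooth
  monomorphisms, and that $F\colon\A\to\A$ preserves monomorphisms.
  Then all well-founded $F$-coalgebras are parametrically recursive.
\end{theorem}
\begin{proof}
  Given a well-founded coalgebra $(A,\alpha)$ and a morphism
  $e\colon FX\times A\to X$, define $\Phi\colon\Par(A,X)\to\Par(A,X)$ by
  \[
    \Phi(s,h)=\big(\nt s,\; e\cdot\pair{Fh\cdot\alpha(s),\nt s}\big).
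  \]
  \begin{enumerate}
  \item \emph{$\Phi$ is monotone.} Let $u$ witness $(s,h)\le(t,k)$. Then
    \[
      Ft\cdot Fu\cdot\alpha(s)=Fs\cdot\alpha(s)=\alpha\cdot\nt s .
    \]
    So the pullback~\eqref{eq:next} for $t$ gives
    $v\colon\nt S\to\nt T$ with $\nt t\cdot v=\nt s$ and
    $\alpha(t)\cdot v=Fu\cdot\alpha(s)$. This $v$ witnesses
    $\Phi(s,h)\le\Phi(t,k)$, because
    \[
      \pair{Fk\cdot\alpha(t),\nt t}\cdot v
      =\pair{Fk\cdot Fu\cdot\alpha(s),\nt s}
      =\pair{Fh\cdot\alpha(s),\nt s}.
    \]

  \item \emph{The fixed points of $\Phi$ are the pairs $(\id_A,h)$ with
      $h$ a solution of $e$.} Indeed, a fixed point $(s,h)$ satisfies
    $\nt s=s$, so $s=\id_A$ by well-foundedness. And
    $\Phi(\id_A,h)=(\id_A,h)$ is just equation~\eqref{eq:sol}.

  \item By Lemmas~\ref{L:fix} and~\ref{L:par}, $\Phi$ has a least fixed
    point. By~(2), it is $(\id_A,h)$ for a solution $h$. Every solution
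    $k$ gives a fixed point $(\id_A,k)\ge(\id_A,h)$, whence $k=h$
    by~\eqref{eq:flat}. \qed
  \end{enumerate}
\end{proof}

\begin{rem}\label{R:compare}
  We record which parts of the earlier arguments have been
  removed.\footnote{Taylor's manuscript~\cite{taylor21} is described
    from memory. We have not had access to the text of the proof
    in~\cite{amm25}.}
  \begin{enumerate}
  \item The proof in~\cite{amm20} constructs a chain of subobjects of
    $A$, the initial-algebra chain, and a natural transformation between
    the two. Naturality takes a nested transfinite induction. Existence
    then rests on the recursiveness of every coalgebra in the
    initial-algebra chain, uniqueness takes a further induction, and
    parameters require passing to the functor $F(-)\times A$. None of
    these steps occurs above.

  \item Taylor's attempts~\cite{taylor21} correspond to the post-fixed
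    points of $\Phi$. Indeed, by~\eqref{eq:next}, the inequality
    $(s,h)\le\Phi(s,h)$ says that there is a $\beta\colon S\to FS$ with
    $Fs\cdot\beta=\alpha\cdot s$ and $h=e\cdot\pair{Fh\cdot\beta,s}$.
    A proof by attempts has to show that successors and joins of
    attempts again have both properties. This is so whether it ends with
    Pataraia's theorem or with Zorn's lemma. It must also compare two
    attempts, by induction or by an equalizer. Here the first task does
    not arise, and the second is reduced to~\eqref{eq:flat}.

  \item One could instead adapt the method of~\cite{amm21} and show by
    fixed point induction that the least fixed point of $\nt$ is a
    recursive subcoalgebra. For this one proves that recursive
    subcoalgebras are closed under $\nt$ and under joins of chains, each
    time with an existence part and a uniqueness part. Here solutions
    are considered only on $A$ itself, and Lemma~\ref{L:fix} is used
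    without an accompanying induction principle.
  \end{enumerate}
\end{rem}

\begin{rem}
  The only limits used are the pullbacks~\eqref{eq:next} and the product
  $FX\times A$. Moreover, if smoothness is formulated for directed
  diagrams, as in~\cite{amm21}, then the proof of Lemma~\ref{L:par}
  shows that $\Par(A,X)$ is directed-complete with a least element.
  Pataraia's theorem, that monotone maps on such posets have least fixed
  points (see~\cite{amm21}), may then replace Lemma~\ref{L:fix}, and no
  ordinals appear.
\end{rem}

Finally, we recover~\cite[Cor.~7.3]{amm20}, without the Trnkov\'a hull
used there. For an arbitrary functor, call $s\colon S\monoto A$
\emph{cartesian} if it is a pullback of $Fs$ along $\alpha$. The
coalgebra is \emph{well-founded} if $\id_A$ is its only cartesian
subobject. When $F$ preserves monomorphisms, this is
Definition~\ref{D:wf}.

\begin{corollary}\label{C:set}
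  Let $F$ be any endofunctor on the category $\Set$ of sets or on the
  category $\KVec$ of vector spaces over a field $K$. Then well-founded
  $F$-coalgebras are parametrically recursive.
\end{corollary}
\begin{proof}
  Both categories satisfy Assumption~\ref{A:main}. Every monomorphism of
  $\KVec$ splits, so Theorem~\ref{T:grt} applies to all its
  endofunctors.

  In $\Set$, let $(A,\alpha)$ be well-founded and let
  $e\colon FX\times A\to X$. We may assume $A\neq\emptyset$. Then the
  empty subset is not cartesian, so $F\emptyset\neq\emptyset$. Hence
  $FX\neq\emptyset$, and $e$ shows that $X\neq\emptyset$. Let
  $\Phi(s,h)$ be the partial function
  \[
    a\mapsto e(Fh(z),a), \qquad
    \text{defined if $\alpha(a)=Fs(z)$ for some $z\in FS$.}
  \]
  The choice of $z$ is irrelevant: as $X\neq\emptyset$, we have
  $h=g\cdot s$ for some $g\colon A\to X$, and so
  $Fh(z)=Fg(\alpha(a))$. The map $\Phi$ is monotone (given a witness
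  $u$, replace $z$ by $Fu(z)$), and on total functions it acts as
  before.

  A fixed point $(s,h)$ satisfies $S=\alpha^{-1}[Fs[FS]]$. If
  $S\neq\emptyset$, then $s$ splits, so $Fs$ is injective and $s$ is
  cartesian. If $S=\emptyset$, then the pullback of $Fs$ along $\alpha$
  is empty, and again $s$ is cartesian. Thus $s=\id_A$, and we finish as
  in steps~(2) and~(3) of Theorem~\ref{T:grt}. \qed
\end{proof}

\section{Conclusions}

The General Recursion Theorem follows from a single application of a
least fixed point theorem to the poset of all partial morphisms. The
three main hypotheses play separate roles. Smoothness makes the poset
chain-complete, preservation of monomorphisms lets the recursion
equation act on it, and well-foundedness makes the fixed points total.
The least fixed point is then also a maximal element of the poset, which
is why the solution both exists and is unique.

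\end{document}
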